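\documentclass[12pt]{article}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\rme}{{\rm e}}
\newcommand{\lam}{\lambda}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\sigl}{\sigma_{\rm loc}}
\newcommand{\norm}{\Vert}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{A SHORT PROOF OF DAVIES'S THEOREM\\ ON THE NON-SELF-ADJOINT\\ ANDERSON MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davies proved that the non-self-adjoint Anderson operator on
$l^2(\Z)$, with a pseudo-ergodic potential ranging over
$[-\mu,\mu]$, has $0$ in its spectrum exactly when
$\mu\geq\rme^g-\rme^{-g}$, and he identified the whole spectrum for
$\mu\geq\rme^g+\rme^{-g}$. We give a short, self-contained proof. The
condition at $0$ comes from one triangle inequality and from the
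sequence $\ldots,1,1,-1,-1,\ldots$, which makes it sharp. The same
idea handles two-valued potentials and gives exact resolvent norms.
\par
keywords: Anderson model, Hatano-Nelson model, pseudo-ergodic
potential, spectrum, resolvent norm.
\end{abstract}

\section{Introduction}

The non-self-adjoint (nsa) Anderson model of Hatano and Nelson,
\cite{HN}, describes biased hopping in a random potential. Its
spectrum in infinite volume was studied by Davies in \cite{D1,D2}. The
main result of the second paper, \cite[Theorem 13]{D2}, gives the
exact strength of disorder at which the origin enters the spectrum,
together with the whole spectrum at strong disorder. Later work has
refined the spectral bounds, \cite{Mar}, and treated general
tridiagonal operators, \cite{LR,CL,Hag}.

The proof of the criterion at the origin in \cite{D2}, which is the
only one known to us, has several stages. The spectrum is shown to
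contain that of the operator with any other admissible potential.
Transfer matrices are used to attach to each periodic potential a
curve, with an inside and an outside, and the curve is calculated for
period two. This settles the threshold case. Above the threshold an
eigenvector is built by joining two periodic half-lines, and below it
one perturbs the resolvent of the free operator, which is normal.

Here we choose the solution first and read off the potential from it.
The free operator maps the sequence $\ldots,1,1,-1,-1,\ldots$ to a
multiple of its own translate, and this one identity deals with the
threshold and everything above it. The resulting proof has no
transfer matrices, spectral curves or matching of half-lines, and uses
neither Fourier analysis nor the spectral theorem. It consists of
Lemmas 1 and 2 and Theorem 3, and quotes no result from the
literature. Theorems 4 and 5, which are not needed for it, show that
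the related results about the origin in \cite{D2} follow in the same
way.

Several ingredients are old. The alternating potential that we arrive
at is the one used by Davies, and our sequence is the Bloch solution
whose existence at the threshold follows from his trace calculation.
Both lemmas are standard; the second is the Weyl sequence argument
associated with Schnol and Pastur, and is contained in
\cite[Theorem 2.1(a)]{LR}. Treating the larger shift as the main term
of the operator is also familiar; see \cite[Theorem 2.1(b)]{LR} and
\cite[Section 2]{CD}. At strong disorder we keep the argument of
\cite[Example 13]{D1}, in a direct form. For a different random
operator, explicit bounded solutions were used in \cite{CCL} and a
change of phases of period four in \cite[Section 3]{CD}. Our
contribution is the observation that one explicit sequence replaces
all of the periodic theory in the present problem.

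\section{Two general facts}

Let $S$ be the unitary shift $(Sf)_n=f_{n+1}$ on $l^2(\Z)$. We fix
$g>0$ and put
\[
H=H_0+V,\qquad H_0=\rme^gS+\rme^{-g}S^{-1},
\]
using the same symbols for the action of these operators on arbitrary
sequences. The potential $V$ takes its values in a compact set
$M\subset\R$. We assume throughout that it is pseudo-ergodic in the
sense of \cite{D2}: given $\varepsilon>0$, a finite set $F\subset\Z$
and $W:F\to M$, some $k\in\Z$ satisfies $|V_{n+k}-W_n|<\varepsilon$
for all $n\in F$.

The first lemma will keep points out of the spectrum and the second
will put them in.

\begin{lemma}
If a bounded operator $A$ satisfies
$|\langle Af,f\rangle|\geq\delta>0$ for all unit vectors $f$, then $A$
is invertible and $\norm A^{-1}\norm\leq\delta^{-1}$.
\end{lemma}

\Proof The Schwarz inequality gives
$\norm Af\norm\geq\delta\norm f\norm$, so $A$ is one-one with closed
range. A vector $f$ orthogonal to the range has
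$\langle Af,f\rangle=0$, and so vanishes.

\begin{lemma}
If $(H_0+W)u=\lam u$ for some $W:\Z\to M$ and some bounded sequence
$u\neq0$, then $\lam\in\Spec(H)$.
\end{lemma}

\Proof For $N\geq1$ let $f^N$ equal $u$ on $[-N,N]$ and zero
elsewhere. The equation survives except at the two cuts, and
\[
\norm(H_0+W-\lam)f^N\norm\leq
\rme^g\left(|u_{-N-1}|+|u_{-N}|+|u_N|+|u_{N+1}|\right).
\]
If $u\in l^2(\Z)$ the right side tends to zero as $N\to\infty$. If
not, it stays bounded while $\norm f^N\norm\to\infty$. In both cases
it is $o(\norm f^N\norm)$. Choose $k=k(N)$ with $|V_{n+k}-W_n|<1/N$
for $|n|\leq N$. Since $S^kHS^{-k}$ has the potential
$n\mapsto V_{n+k}$, we get
\[
\norm(H-\lam)S^{-k}f^N\norm\leq
\norm(H_0+W-\lam)f^N\norm+N^{-1}\norm f^N\norm=o(\norm f^N\norm).
\]
Hence $H-\lam$ has no bounded inverse.

\section{The nsa Anderson model}

We write
\[
c=\rme^g+\rme^{-g},\qquad s=\rme^g-\rme^{-g}
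\]
for the horizontal and vertical semi-axes of the ellipse
\[
E=\{\rme^gz+\rme^{-g}\overline{z}:|z|=1\},
\]
and $D$ for the filled ellipse obtained by allowing $|z|\leq1$. The
following is \cite[Theorem 13]{D2}.

\begin{theorem}
Let $M=[-\mu,\mu]$. Then $0\in\Spec(H)$ if and only if $\mu\geq s$.
If $\mu\geq c$ then $\Spec(H)=E+M$.
\end{theorem}

\Proof For every unit vector $f$ the triangle inequality gives
\begin{equation}
|\langle S^{-1}Hf,f\rangle|
=|\rme^g+\rme^{-g}\langle S^{-2}f,f\rangle+\langle S^{-1}Vf,f\rangle|
\geq s-\norm V\norm.\label{tri}
\end{equation}
So $H$ is invertible when $\mu<s$, by Lemma 1.

Let $p$ be the sequence $\ldots,1,1,-1,-1,\ldots$ of period four.
Since $p_{n-1}=-p_{n+1}$ we have
\begin{equation}
(H_0p)_n=s\,p_{n+1}.\label{key}
\end{equation}
Thus $(H_0+W)p=0$, where $W_n=-s\,p_{n+1}/p_n=\pm s$. When $\mu\geq s$
these values lie in $M$, and $0\in\Spec(H)$ by Lemma 2.

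We turn to the last statement. Lemma 2, with $W$ constant and
$u_n=z^n$, $|z|=1$, shows that $E+M\subseteq\Spec(H)$. If $f$ is a
unit vector and $w=\langle Sf,f\rangle$ then
\[
\langle Hf,f\rangle=\rme^gw+\rme^{-g}\overline{w}+\langle Vf,f\rangle
\]
lies in the compact set $D+M$. Applying Lemma 1 to $H-\lam$ for $\lam$
outside this set, we obtain
\begin{equation}
E+M\subseteq\Spec(H)\subseteq D+M.\label{incl}
\end{equation}
Now $D$ is a union of horizontal chords $[-a,a]+iy$ with ends on $E$
and $0\leq a\leq c$. If $\mu\geq c$ then $[-a,a]+M=\{-a,a\}+M$, so
$D+M=E+M$. This completes the proof.

\medskip
The sequence $p$ is dictated by the case of equality in the triangle
inequality. If all $|u_n|=1$ then
$|\rme^gu_{n+1}+\rme^{-g}u_{n-1}|\geq s$, with equality precisely when
$u_{n-1}=-u_{n+1}$.

Davies's argument gives two further pieces of information. One is the
criterion $s\leq\mu\leq c$ for $M=\{\pm\mu\}$,
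\cite[Corollary 15]{D2}. The other is that for $M=[-\mu,\mu]$ and
$\mu>s$ the origin belongs to the localized spectrum $\sigl(H)$. This
means that $\norm Hf\norm\to0$ along a sequence of unit vectors whose
variances $\min_{k\in\Z}\sum_n(n-k)^2|f_n|^2$ are bounded. Both are
cases of the next theorem. For this we do borrow his device of joining
two half-lines, but a weighted form of (\ref{key}) supplies the
solution.

\begin{theorem}
Suppose that $\{\pm\mu\}\subseteq M\subseteq[-\mu,\mu]$ and put
$m=\min\{|v|:v\in M\}$. Then $0\in\Spec(H)$ if and only if $\mu\geq s$
and $m\leq c$. If both inequalities are strict then $0\in\sigl(H)$.
\end{theorem}

\Proof If $\mu<s$ then $H$ is invertible by (\ref{tri}). If $m>c$ then
$\norm V^{-1}H_0\norm\leq c/m<1$, so $H=V(I+V^{-1}H_0)$ is invertible
by Lemma 1.

Now let $\mu\geq s$ and $m\leq c$. Choose $r\geq1$ with
$\rme^gr-\rme^{-g}r^{-1}=\mu$, and put $u_n=r^np_n$ for $n\leq0$. For
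$n<0$ we have $(H_0u)_n=\mu r^np_{n+1}$, so the equation $(H_0+W)u=0$
holds at these sites with $W_n=-\mu p_{n+1}/p_n\in M$. For $n\geq0$ we
put $W_n=v$, where $v\in M$ and $|v|=m$, and let the equation define
$u_1,u_2,\ldots$ The characteristic roots of this recurrence satisfy
\[
\rme^gz+v+\rme^{-g}z^{-1}=0.
\]
Non-real or repeated roots have modulus $\rme^{-g}<1$. A real root
satisfies $\rme^g|z|+\rme^{-g}|z|^{-1}=m$, and the left side increases
strictly from $c$ as $|z|$ increases from $1$. Hence all roots have
$|z|\leq1$, and any root of modulus $1$ is simple. Therefore $u$ is
bounded, and Lemma 2 applies.

If $\mu>s$ and $m<c$ then $r>1$ and both roots have $|z|<1$, so $u$
decays exponentially at both ends. Since $|u_0|=1$, the unit vectors
$S^{-k}f^N/\norm f^N\norm$ from the proof of Lemma 2 have variances at
most $\sum_nn^2|u_n|^2<\infty$.

\section{Resolvent Norms}

The identity (\ref{key}) holds for every sequence with $u_{n+2}=-u_n$,
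and the complex ones lead to the rest of the imaginary axis. For $y=0$
the norm formula below is \cite[Theorem 20]{D2}, whose perturbation
argument we follow. The invertibility for $\rho<s$ is in
\cite[Example 2.2(b)]{LR}.

\begin{theorem}
Let $M=[-\mu,\mu]$, $y\in\R$ and $\rho=(\mu^2+y^2)^{1/2}$. Then
$iy\in\Spec(H)$ if and only if $|y|\leq s\leq\rho$. If $\rho<s$ then
\[
\norm(H-iy)^{-1}\norm=(s-\rho)^{-1}.
\]
\end{theorem}

\Proof If $|y|\leq s\leq\rho$ then $x=(s^2-y^2)^{1/2}\leq\mu$ and
$z=(x+iy)/s$ has modulus $1$. For $u=(\ldots,1,z,-1,-z,\ldots)$ the
ratio $(H_0u)_n/u_n=su_{n+1}/u_n$ takes the values $\pm x+iy$
alternately. Lemma 2, with $W_n=\mp x$, gives $iy\in\Spec(H)$.

The case $|y|>s$ is excluded by (\ref{incl}), which holds for every
$\mu$. If $\rho<s$ we replace $V$ in (\ref{tri}) by $V-iy$, whose norm
is at most $\rho$. Lemma 1 then shows that $H-iy$ has an inverse of
norm at most $(s-\rho)^{-1}$.

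For the reverse inequality it suffices, by the Neumann series, to find
a non-invertible operator within distance $s-\rho$ of $H-iy$. If
$\rho=0$ we take $H-is$. Otherwise we take $H_0+t(V-iy)$ with
$t=s/\rho$. This is not invertible by the first paragraph, because
$tV$ is pseudo-ergodic for $[-t\mu,t\mu]$ and $|ty|\leq s=t\rho$.

\end{document}
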